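\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\BB}{\mathbb B}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ms}{\mathscr}
\newcommand{\mf}{\mathfrak}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{Gravitational instantons of type ADE and hyperbolic orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the Einstein--Weyl quotients of circle-invariant ALE
gravitational instantons, based at the ALE end, converge to a hyperbolic
orbifold. In types A$_{\rm odd}$, D and E this happens exactly when all
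exceptional curves shrink relative to the central sphere, and in type
A$_{\rm even}$ it never happens. The convergence is smooth, and we find
its exact rate and leading term. The minitwistor spaces and all their
minitwistor lines converge as well. This extends a theorem of Honda on
minitwistor lines in type A$_{\rm odd}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma\subset SU(2)$ be a non-trivial finite group, $G$ its image in
$SO(3)$, and $Y$ the minimal resolution of $\CC^2/\Gamma$, with
exceptional set $E=\bigcup E_i$. By an \emph{instanton of type $\Gamma$}
we mean a Ricci-flat ALE K\"ahler metric on $Y$. Such a metric is
determined by the areas $\lambda_i>0$ of the curves $E_i$, and it is
invariant under the scalar circle action \cite{Kr89a,Kr89b}. Its quotient
by this action is a three-dimensional Einstein--Weyl (EW) space
\cite{JT85}.

If $-1\in\Gamma$, that is, in types A$_{\rm odd}$, D and E, the circle
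fixes one curve $E_c$ pointwise, called the central sphere \cite{Hi21}.
In these types Hitchin \cite{Hi25} found a compact minitwistor space
$\ms T$ for the quotient, and he observed that type $A_1$ gives the
hyperbolic ball $\BB$. For type $A_{2n-1}$, Honda described the
minitwistor lines in \cite{H26a}. He then proved in \cite{H26b} that
$\ms T$ degenerates to the minitwistor space $Q/\ZZ_n$ of $\BB/\ZZ_n$,
where $Q=\PP^1\times\PP^1$, and that the minitwistor lines converge as
cycles. His proof uses the Jacobian of a hyperelliptic branch curve and a
second circle action, which are special to type A.

Here we treat all types, and we prove convergence of the EW structures
themselves. Let $P\subset S^2=\partial\BB$ be the finite set of points
with non-trivial stabilizer in $G$. We shall identify the circle quotient
of $(Y\setminus E)\cup\{\infty\}$ canonically with $\Omega/G$, where
$\Omega$ is the unit ball with radial slits ending at the points of $P$
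removed, and the origin is the ALE end. With $\rho=|x|$, the EW structure
on $\Omega$ takes the form
\begin{equation}\label{nf}
g=\frac{d\rho^2}{(1-\rho^2)^2}+e^v\frac{\rho^2}{1-\rho^2}\,g_{S^2},
\qquad Dg=2\omega\otimes g,\qquad \omega=v_\rho\,d\rho .
\end{equation}
For $v=0$ this is the Klein model $g_{\rm hyp}$ of $\BB$. Our main result
is as follows.

\begin{theorem}\label{t:main}
For a sequence of instantons of type $\Gamma$, indexed by $\nu$, the
following conditions are equivalent.
\begin{itemize}
\item[(i)] $-1\in\Gamma$, and $\lambda_i/\lambda_c\to0$ for every $i\ne c$.
\item[(ii)] Each compact subset of $\BB$ lies in $\Omega_\nu$ for large
$\nu$, and on it $(g_\nu,\omega_\nu)\to(g_{\rm hyp},0)$ in $C^\infty$.
\item[(iii)] There are a neighborhood $B$ of $0\in\BB$ and open embeddings
$\iota_\nu:B\to\Omega_\nu$ fixing $0$ such that $\iota_\nu^*D_\nu$
converges in $C^\infty$ to the Levi-Civita connection of $g_{\rm hyp}$.
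\end{itemize}
When they hold, the minitwistor spaces converge to $Q/G$ within a flat
family. Moreover, whenever $x_\nu\in\Omega_\nu$ tends to a point $x$ of
the closed ball $\ol\BB$, the minitwistor line of $x_\nu$ converges as a
$1$-cycle to the minitwistor line of $x$ in $Q/G$.
\end{theorem}

Thus every orientable hyperbolic orbifold $\BB/G$ with $G$ finite is a
limit, including the dihedral, tetrahedral, octahedral and icosahedral
ones. For $\Gamma=\ZZ_{2n}$ the last assertion contains the main theorem
of \cite{H26b}. When $n$ is even, that paper does not decide whether the
limit is its ordinary or its twisted family. We show in
Section~\ref{ss:A} that it is the ordinary one.

We also find how fast the convergence is. The curves other than $E_c$
form chains, called \emph{legs}, one for each $G$-orbit $P_a\subset P$.
Using the negative of the intersection form, decompose the K\"ahler class
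orthogonally as $\kappa_0+\sum_a\eps_a$, where $\eps_a$ lies in the span
of the $a$-th leg and $\kappa_0$ is orthogonal to all legs. Put
\[
\delta_a=\|\eps_a\|^2/\|\kappa_0\|^2,\qquad \delta=\sum_a\delta_a .
\]
Condition (i) then says that $\delta\to0$.

\begin{theorem}\label{t:rate}
Suppose $-1\in\Gamma$. As $\delta\to0$,
\begin{equation}\label{exp}
v=-\sum_a\frac{\delta_a}{|P_a|}\sum_{p\in P_a}
\frac{|x|^2}{(1-x\cdot p)^2}+O(\delta^{3/2})
\end{equation}
in $C^k$, for every $k$, on each compact subset of $\ol\BB\setminus P$.
On each non-empty open set with compact closure in $\BB$, the supremum of
$|d\omega|$ lies between two positive multiples of $\delta$ when $\delta$
is small.
\end{theorem}

The expansion holds up to the conformal boundary, away from $P$. Since
$d\omega$ does not depend on the choice of metric in the conformal class,
the rate $\delta$ is exact.

Hitchin \cite{Hi25} computed by adjunction that a minitwistor line has
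$|G|-1$ singular points, provided that these are nodes, as the theory of
\cite{HN11} requires. Our description verifies this proviso for the
general line.

\begin{theorem}\label{t:nodes}
For every instanton with $-1\in\Gamma$, and for all $x$ outside a proper
real analytic subset of $\Omega\setminus\{0\}$, the minitwistor line of
$x$ is a rational curve in the smooth locus of $\ms T$ whose
singularities are exactly $|G|-1$ ordinary nodes.
\end{theorem}

The proofs rest on two observations. First, Kronheimer's parameter is a
central element of the group algebra of $\Gamma$, and the limit in (i) is
the element $-1\in\Gamma$ itself. At this value his equations can be
solved explicitly for all $\Gamma$ at once. Second, let $t$ be the
suitably normalized moment map of the circle action. The $SU(\infty)$
Toda equation, which governs the quotient \cite{BF82,Wa90,Le91}, becomes
an elliptic equation in divergence form for $H=t^2-4|z|^4$ on $\Omega$.
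Its linearization at $H=1$ is the hyperbolic Laplace equation, and
$H\ge1$, so the theory of positive harmonic functions applies. (Boundary
value problems for the Toda equation arising from Poincar\'e--Einstein
metrics are studied in \cite{CL26}.)

Section~\ref{s:K} identifies the limiting K\"ahler class.
Section~\ref{s:deg} constructs the degeneration of minitwistor spaces and
proves Theorem~\ref{t:nodes}. Section~\ref{s:nf} derives the form
\eqref{nf}. The convergence of the EW structures is proved in
Section~\ref{s:EW}, and that of the minitwistor lines in
Section~\ref{s:lines}.

\section{The hyperbolic orbifold and Kronheimer's construction}\label{s:K}

\subsection{The orbifold and its minitwistor lines}
Let $V=\CC^2$, $V^\times=V\setminus\{0\}$ and
$j(z_1,z_2)=(-\ol z_2,\ol z_1)$. With the Pauli matrices $\sigma_k$, we
identify $[z]\in\PP^1$ with the unit vector $\xi=\xi(z)\in S^2$ for which
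$(\xi\cdot\sigma)z=z$. The bilinear forms
\[
X_0=\det(y,y'),\qquad X_k=\det(\sigma_ky,y')\quad(k=1,2,3)
\]
embed $Q=\PP^1\times\PP^1$ as the quadric $X_0^2=X_1^2+X_2^2+X_3^2$.
Complex conjugation on $\PP^3$ restricts to $(y,y')\mapsto(jy',jy)$.
Write $X=(X_1,X_2,X_3)$. If $|z|=1$ and coordinates are taken in the basis
$z,jz$, then
\begin{equation}\label{XX}
X_0=y_1y_2'-y_2y_1',\qquad \xi(z)\cdot X=y_1y_2'+y_2y_1'.
\end{equation}

For $x\in\ol\BB$, let $\tilde C_x\subset Q$ be the plane section
$x\cdot X=X_0$. If $|x|=1$, it is the union of $\{x\}\times\PP^1$ and the
conjugate line. Let $\Phi:Q\to Q/G$ be the quotient by the diagonal
action. As in \cite[Section 2]{H26b}, the minitwistor line of $x$ in $Q/G$
is the cycle $\Phi_*\tilde C_x$. This includes the multiple lines and the
boundary lines.

\subsection{The moment map of the scalar action}
Let $U$ be the left regular representation of $\Gamma$, with orthonormal
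basis $e_\gamma$. We write elements of
$M=(V\otimes\operatorname{End}U)^\Gamma$ as pairs $m=(\alpha,\beta)$, and
put
\begin{gather*}
|m|^2=|\Gamma|^{-1}\tr(\alpha\alpha^*+\beta\beta^*),\qquad
jm=(-\beta^*,\alpha^*),\\
\mu_\CC(m)=[\alpha,\beta],\qquad
\mu_\RR(m)=[\alpha,\alpha^*]+[\beta,\beta^*].
\end{gather*}
The group $K$ of $\Gamma$-equivariant unitary maps of $U$, modulo scalars,
acts on $M$ by conjugation. Let $\mf z$ be the space of traceless
Hermitian central elements $\kappa=\sum\kappa_\gamma\gamma$ of the group
algebra, with the norm
\begin{equation}\label{norm}
\|\kappa\|^2=4\sum_{\gamma\ne1}\frac{|\kappa_\gamma|^2}{2-\tr_V\gamma}.
\end{equation}
Taking traces of $\kappa$ on the irreducible representations identifies
$\mf z$ with the real Cartan subalgebra of the corresponding ADE type. The
Cartan form on virtual characters is
$|\Gamma|^{-1}\sum(2-\tr_V\gamma)|\chi(\gamma)|^2$, so \eqref{norm} is a
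multiple of the Weyl-invariant norm.

For $z\in V$, define $m(z)\in M$ by $e_\gamma\mapsto\gamma z\otimes
e_\gamma$. The map $z\mapsto m(z)$ is a linear isometry commuting with
$j$, and both moment maps vanish on its image. We use the following known
facts.

\begin{itemize}
\item[(K1)] \cite{Kr89a,Kr89b} Fix an open Weyl chamber
$\ms C\subset\mf z$. For $\kappa\in\ms C$, the group $K$ acts freely on
$\{\mu_\CC=0,\ \mu_\RR=\kappa\}$, and the quotient is $Y$ with an
instanton metric. The map to $V/\Gamma$ is given by the invariant
polynomials. The areas $\lambda_i(\kappa)$ are, up to a common constant,
the simple roots of $\ms C$. Every instanton arises in this way.
\item[(K2)] (\cite[Section 3]{Kr89a}, \cite[Section 8]{CBH98}) The ring of
$K^\CC$-invariant functions on $\mu_\CC^{-1}(\mf z\otimes\CC)$ is flat
over $\mf z\otimes\CC$. Restriction to the points $m(z)$ identifies its
fiber over $0$ with $\CC[V]^\Gamma$.
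\end{itemize}

Below, $h$ denotes a traceless equivariant Hermitian endomorphism of $U$.
The derivative of $h\mapsto\mu_\RR(e^h\cdot m)$ at $0$ has quadratic form
$2|\Gamma|\,|[h,m]|^2$. Hence, near a point with trivial stabilizer in
$K$, the implicit function theorem solves $\mu_\RR(e^h\cdot m)=\kappa$ for
$h$, analytically in $(m,\kappa)$.

If $z\ne0$, the points $\gamma z$ are distinct, so no proper non-zero
subspace of $U$ is invariant under both $\Gamma$ and $m(z)$. Therefore
$|e^{sh}\cdot m(z)|$ grows exponentially as $s\to\infty$ for every
$h\ne0$. By the Kempf--Ness argument (see \cite{Ki94}), for \emph{every}
$\kappa\in\mf z$ the $K^\CC$-orbit of $m(z)$ contains a point
$m_\kappa(z)$ with $\mu_\RR=\kappa$, unique up to $K$. The hyperk\"ahler
quotient thus gives a metric on $V^\times$ whose complex structure and
holomorphic symplectic form are the standard ones. Put
\[
t=t_\kappa(z)=2|m_\kappa(z)|^2,\qquad R=2|z|^2.
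\]
The function $t$ is real analytic on $\mf z\times V^\times$, and
$t_{s^2\kappa}(sz)=s^2t_\kappa(z)$ for $s>0$. Since $t/4$ is the moment
map of the scalar action, its gradient is the radial vector field. In
particular $\partial t/\partial R>0$.

The next lemma uses Kronheimer's homogeneity argument, and the
corresponding term of the metric is computed in \cite{Au18}. We give the
proof because we need the constant.

\begin{lemma}\label{l:asy}
As $R\to\infty$, we have $t^2=R^2+\|\kappa\|^2+O(R^{-1})$.
\end{lemma}

\begin{proof}
Let $|z|=1$, let $\kappa$ be small, and write
$m_\kappa(z)=e^h\cdot m(z)$. Put
$d_{\gamma\gamma'}=|\gamma z-\gamma'z|^2=2-\tr_V(\gamma\gamma'^{-1})$. In
the basis $e_\gamma$, the moment map equation reads
$2d_{\gamma\gamma'}h_{\gamma\gamma'}
=\kappa_{\gamma\gamma'^{-1}}+O(\|\kappa\|^2)$. Since $m(z)$ is diagonal,
\[
|m_\kappa(z)|^2
=1+\frac2{|\Gamma|}\sum d_{\gamma\gamma'}|h_{\gamma\gamma'}|^2
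+O(\|\kappa\|^3)
=1+\frac{\|\kappa\|^2}8+O(\|\kappa\|^3).
\]
By homogeneity, $t=R+\|\kappa\|^2/(2R)+O(R^{-2})$ for fixed $\kappa$.
\end{proof}

For $\kappa\ne0$, set
\[
t_0(\xi)=\lim_{R\to0}t,\qquad t_-=\inf t,\qquad
t_+=\lim_{r\to0}\max_{R=r}t .
\]
The map $z\mapsto x=\xi(z)/t_\kappa(z)$ is an analytic diffeomorphism from
$V^\times/S^1$ onto $\Omega\setminus\{0\}$, where
\[
\Omega=\{\rho\xi\mid \xi\in S^2,\ 0\le\rho<1/t_0(\xi)\}.
\]
This domain contains the ball of radius $1/t_+$ and lies in the ball of
radius $1/t_-$.

We recall the shape of $E$. If $-1\in\Gamma$, then $Y$ is the minimal
resolution of $T^*\PP^1/G$. The central sphere comes from the zero
section, and the $a$-th leg resolves the singular point given by $P_a$.
As $R\to0$, a ray with $\xi\notin P$ tends to a point of $E_c$, and a ray
with $\xi\in P_a$ tends to a point of the $a$-th leg. If
$-1\notin\Gamma$, then $\Gamma$ is cyclic of odd order, and all rays with
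$\xi\notin P$ tend to the middle node of the chain $E$. In both cases the
circle rotates every non-central curve.

It follows that, for $\kappa\in\ms C$, the numbers $t_\pm$ are the extreme
values of $t$ on $E$, and $t_0=t_-$ away from $P$. The oscillation of $t$
on a rotated curve $E_i$ is a fixed positive multiple of $\lambda_i$
(cf.\ \cite[Section 2]{Hi21}). As $\mu_\RR$ is quadratic, we obtain
\begin{equation}\label{osc}
\|\kappa\|\le Ct_-,\qquad
C^{-1}{\sum}'\lambda_i\le t_+-t_-\le C{\sum}'\lambda_i
\qquad(\kappa\in\ms C),
\end{equation}
where the sums run over the non-central curves and $C=C(\Gamma)$.

Rescaling $\kappa$ does not change the EW space. For an instanton we
therefore \emph{normalize} $\kappa$ by $t_-=1$, and we put
$\delta=\|\kappa\|^2-1$. Then $\Omega$ is a slit unit ball. We check below
that $\delta$ agrees with the number defined in the introduction.

\subsection{The limiting K\"ahler class}
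In this subsection we assume $-1\in\Gamma$. Let $\tau\in\mf z$ be this
group element, so that $\|\tau\|=1$, and choose the chamber $\ms C$ so
that its closure contains $\tau$. Let $\Pi_\pm$ be the projections onto
the eigenspaces $U^\pm$ of $\tau$. Each $m\in M$ anticommutes with $\tau$.
Hence $m=m_++m_-$, where $m_\pm=\Pi_\pm m$ maps $U^\mp$ to $U^\pm$. Taking
the trace of $\tau\mu_\RR(m)$ gives
\begin{equation}\label{tr}
2|m|^2=\langle\kappa,\tau\rangle+4|m_-|^2
\qquad\text{if }\mu_\RR(m)=\kappa .
\end{equation}

For $y,y'\in V$, put $m(y,y')=m(y)_++m(y')_-$. The operators $m(y)$ are
diagonal and $\Gamma\subset SU(2)$, so direct multiplication gives
\begin{equation}\label{EH}
\begin{gathered}
\mu_\CC(m(y,y'))=\det(y,y')\,\tau,\qquad
\mu_\RR(m(y,y'))=(|y|^2-|y'|^2)\,\tau,\\
j\,m(y,y')=m(jy',jy).
\end{gathered}
\end{equation}
Conjugation by $c\Pi_++\Pi_-$ replaces $(y,y')$ by $(cy,c^{-1}y')$.
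Conjugation by right translations of $\Gamma$ replaces it by
$(\gamma y,\gamma y')$. In particular, if $|z|=1$ and $a,b>0$ satisfy
$a^2-b^2=1$, then
\begin{equation}\label{EH2}
m_\tau(\sqrt{ab}\,z)=m(az,bz),\qquad t_\tau=a^2+b^2=\sqrt{R^2+1}.
\end{equation}
This is the Eguchi--Hanson space divided by $G$.

\begin{proposition}\label{p:tau}
{\rm(i)} If $\xi_0\notin P$, then $t$ extends to a real analytic function
of $(\xi,R^2,\kappa)$ near $(\xi_0,0,\tau)$, and
$t=\langle\kappa,\tau\rangle$ when $R=0$.

{\rm(ii)} For all $\kappa\in\ms C$ we have $t_-=\langle\kappa,\tau\rangle$.

{\rm(iii)} For all $i\ne c$ we have $\lambda_i(\tau)=0$.
\end{proposition}

\begin{proof}
(i) Let $|z|=1$ and $\xi(z)\notin P$. The element $m(z,0)$ sends
$e_\gamma-e_{-\gamma}$ to $\gamma z\otimes(e_\gamma+e_{-\gamma})$. Its
contraction with a non-zero linear form vanishing on $z$ has kernel
$\CC(e_1-e_{-1})$ in $U^-$. An equivariant endomorphism commuting with
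$m(z,0)$ therefore multiplies $e_1-e_{-1}$ and $e_1+e_{-1}$ by the same
number, so it is a scalar.

Thus we can solve $\mu_\RR(e^h\cdot m(z,cz))=\kappa$ analytically for
$(c,\kappa)\in\CC\times\mf z$ near $(0,\tau)$. For $c\neq0$, the analytic
function $2|e^h\cdot m(z,cz)|^2$ equals $t_\kappa(\sqrt c\,z)$. It is
invariant under rotations of $c$, and hence is analytic in
$|c|^2=R^2/4$. At $c=0$ the minus part of $e^h\cdot m(z,0)$ vanishes,
because $h$ commutes with $\tau$. So \eqref{tr} gives the stated value.

(ii) Consider the set of $\kappa\in\ms C$ for which $\mu_\RR(m)=\kappa$
has a solution with $m_-=0$. Such a solution automatically satisfies
$\mu_\CC(m)=0$. The set is non-empty by the proof of (i). It is open by
(K1) and the implicit function theorem, and it is closed because
\eqref{tr} bounds $m$. So it is all of $\ms C$, and \eqref{tr} gives the
claim.

(iii) Let $\kappa\to\tau$ in $\ms C$, and take representatives in $M$ of
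points of $E$ at which $t=t_+$. They are bounded by (ii) and \eqref{osc}.
A limit $m=(\alpha,\beta)$ is a pair of commuting nilpotent operators with
$\mu_\RR(m)=\tau$. By \eqref{osc} and \eqref{tr}, it suffices to show that
$m_-=0$.

We use the standard stability inequality \cite{Ki94}. If $\Pi$ is the
orthogonal projection onto a subspace $U'$ invariant under $\alpha$ and
$\beta$, then
\[
\tr(\tau\Pi)=\|\Pi\alpha(1-\Pi)\|^2+\|\Pi\beta(1-\Pi)\|^2\ge0
\]
in the Hilbert--Schmidt norm, and equality forces $U'^\perp$ to be
invariant. Let $\phi$ be one of $\alpha^2,\alpha\beta,\beta^2$. It
commutes with $\alpha$, $\beta$ and $\tau$. The traces of $\tau$ on its
kernel and its image add up to $\tr\tau=0$, so both vanish. Hence
$(\ker\phi)^\perp$ is invariant. On this subspace $\phi$ is injective and
nilpotent, so $\phi=0$.

Therefore $\alpha U^++\beta U^+\subset U^-$ is annihilated by $\alpha$ and
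$\beta$. But $\alpha^*\alpha+\beta^*\beta=1+\alpha\alpha^*+\beta\beta^*$
is positive definite on $U^-$. Thus $m_-=0$.
\end{proof}

By (iii), $\tau^\perp$ is the orthogonal sum of the spaces $\mf z_a$
spanned by the simple roots of the legs. By (ii), a normalized parameter
has the form
\begin{equation}\label{eps}
\kappa=\tau+\eps,\qquad \eps=\sum_a\eps_a,\quad\eps_a\in\mf z_a,\qquad
\delta=\sum_a\|\eps_a\|^2 .
\end{equation}
This is the decomposition in the introduction. Normalized parameters are
bounded by \eqref{osc}, and $\lambda_c(\tau)>0$. Hence condition (i) of
Theorem~\ref{t:main} is equivalent to each of $\delta\to0$,
$\kappa\to\tau$ and $t_+\to1$.

\subsection{Cyclic groups}\label{ss:cyc}
Let $\Gamma=\ZZ_k$, and split $U$ into its characters $U_i$, $i\in\ZZ_k$.
Then $m$ consists of numbers $\alpha_i:U_i\to U_{i+1}$ and
$\beta_i:U_{i+1}\to U_i$. Write the eigenvalue of $\kappa$ on $U_i$ as
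$a_i-a_{i-1}$, with $\sum a_i=0$. The roots are the differences of the
$a_i$, and Parseval's identity gives $\|\kappa\|^2=\frac4k\sum a_i^2$.
The equations $\mu_\CC=w\kappa$ and $\mu_\RR=\kappa$ become, respectively,
\begin{equation}\label{cyc}
\alpha_i\beta_i=Z-a_iw,\qquad |\alpha_i|^2-|\beta_i|^2=b-a_i,
\end{equation}
for some $Z\in\CC$ and $b\in\RR$.

\begin{lemma}\label{l:odd}
If $-1\notin\Gamma$, then every instanton has $\delta\ge1/(|\Gamma|-1)$.
\end{lemma}

\begin{proof}
Here $\Gamma=\ZZ_k$ with $k$ odd. In \eqref{cyc}, take $Z=w=0$ and let $b$
be the median of the $a_i$. The signs $s_i$ of $a_i-b$ add up to zero, and
one of them is zero. Evaluating $t$ at this point, we get
\[
1=t_-\le\frac2k\sum|a_i-b|=\frac2k\sum s_ia_i
\le\Big(\frac{k-1}k\Big)^{1/2}\|\kappa\|. \qedhere
\]
\end{proof}

\section{A degeneration of minitwistor spaces}\label{s:deg}

In this section we assume $-1\in\Gamma$ and put $N=|G|$. Let
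$\ms R_\kappa$ be the ring of $K^\CC$-invariant functions on
\[
\{(m,w)\in M\times\CC\mid\mu_\CC(m)=w\kappa\}.
\]
Invariants are even in $m$, and we grade the ring by $\deg w=1$ and
$\deg m=\frac12$. Put $\ms T_\kappa=\operatorname{Proj}\ms R_\kappa$. For
$\kappa\in\ms C$, the affine part $w=1$ is the fiber of the twistor space
over $u=1$ \cite{HKLR}. It is compactified by the curve
$\{w=0\}=\PP^1/G$. This is Hitchin's minitwistor space
\cite[Section 3]{Hi25}, with the singular points at infinity left
unresolved as in \cite{H26b}.

Choose invariant polynomials $f_1,f_2,f_3$ on $M$, homogeneous of ordinary
degrees $2d_i$, which restrict to generators of $\CC[V]^\Gamma$. We may
assume $f_i(jm)=(-1)^{d_i}\ol{f_i(m)}$. By (K2), $w$ is not a zero divisor
in $\ms R_\kappa$, and $\ms R_\kappa/(w)=\CC[V]^\Gamma$. So
$(f_1,f_2,f_3,w)$ realizes the $\ms T_\kappa$, $\kappa\in\mf z$, as a flat
family of surfaces in $\PP(d_1,d_2,d_3,1)$. The real structure
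$(m,w)\mapsto(jm,-\ol w)$ is complex conjugation in these coordinates.

The twistor line of $m=m_\kappa(z)$ is $u\mapsto m+u\,jm$, and
$\mu_\CC(m+u\,jm)=u\kappa$. Moving it into the fiber over $u=1$ by the
complexified scalar action gives the real map
\begin{equation}\label{L}
L_m:\PP^1\longrightarrow\ms T_\kappa,\qquad
(u_0:u_1)\longmapsto(u_0m+u_1jm,\ u_0u_1).
\end{equation}
It has no base point, since $z\ne0$. The cycle $(L_m)_*\PP^1$ depends only
on $x=\xi(z)/t_\kappa(z)$. It is the \emph{minitwistor line} of $x$, and
we denote it by $C_{\kappa,x}$. The minitwistor line $C_{\kappa,0}$ of the
origin is the curve $\{w=0\}$ with multiplicity $N$.

\begin{proposition}\label{p:deg}
The map $(y,y')\mapsto(m(y,y'),\det(y,y'))$ induces a real isomorphism
$Q/G\simeq\ms T_\tau$. Under it, $C_{\tau,x}=\Phi_*\tilde C_x$ for all
$x\in\BB$.
\end{proposition}

\begin{proof}
Let $\ms S$ be the homogeneous coordinate ring of $Q\subset\PP^3$. By
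\eqref{EH} and the remarks following it, the map induces a graded
homomorphism $\ms R_\tau\to\ms S^G$. This sends $w$ to $X_0$ and respects
the real structures. Restriction to $y=y'$ identifies $\ms S^G/(X_0)$ with
$\CC[V]^\Gamma$, and modulo $w$ the homomorphism is the identity of this
ring. Neither $w$ nor $X_0$ is a zero divisor, so induction on the degree
shows that it is an isomorphism.

For $m=m(az,bz)$ as in \eqref{EH2}, the map \eqref{L} lifts to the
$(1,1)$-curve
\[
y=u_0az+u_1b\,jz,\qquad y'=u_0bz+u_1a\,jz .
\]
By \eqref{XX}, on this curve $X_0=u_0u_1$ and
$\xi\cdot X=(a^2+b^2)u_0u_1$. So it is $\tilde C_x$ with $x=\xi/t_\tau$.
Finally, $\tilde C_0$ is the diagonal, which covers $\{w=0\}$ with degree
$N$.
\end{proof}

The same family contains a second explicit member, at $\kappa=0$. We use
it to count nodes, adapting the collinearity argument of
\cite[Proposition 2.1]{H26b}.

\begin{proof}[Proof of Theorem \ref{t:nodes}]
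We have $\ms R_0=\CC[V]^\Gamma[w]$. Hence $\ms T_0$, with one point
removed, is the quotient by $G$ of the total space of
$\ms O(2)=T\PP^1$. The action is free except at the zero vectors over $P$.
For $e\in\RR^3$, let $s_e$ be the section $w=\frac12e\cdot X(y,y)$. It
depends linearly and equivariantly on $e$. For $e\ne0$ it has simple zeros
at $\pm e/|e|$, by \eqref{XX}.

Let $|z|=1$ and $\xi=\xi(z)\notin P$. Then $L_{m(z)}$ lifts to $s_\xi$,
which lies in the free locus. Any two of the $N$ distinct sections
$s_{g\xi}$, $g\in G$, meet transversally in two points. If three of them
met, their differences would have a common zero, and three points of $S^2$
would be collinear. So there are $N(N-1)$ intersection points, forming
$N-1$ free orbits. Thus $L_{m(z)}$ is an immersion into the smooth locus
whose only multiple points are $N-1$ transversal double points.

By flatness, the family $\{\ms T_\kappa\}$ is smooth along this curve, so
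the property persists for the line of $m_{s^2\kappa}(z)$ when $s$ is
small. The isomorphism $\ms T_{s^2\kappa}\to\ms T_\kappa$ given by
$(m,w)\mapsto(m/s,w)$ carries this line to that of $m_\kappa(z/s)$. Hence
one line on $\ms T_\kappa$ has the required property.

Among morphisms $\PP^1\to\ms T_\kappa$ of a fixed degree, the property is
constructible and open, hence Zariski open. The coefficients of $L_m$ are
real analytic functions on the connected manifold $V^\times$. The theorem
follows.
\end{proof}

\section{A normal form for the Einstein--Weyl spaces}\label{s:nf}

Now let $\Gamma$ be arbitrary. We recall the Toda form of the Jones--Tod
quotient \cite{BF82,Wa90,Le91}, which is also used in \cite{Hi25}. Let a
scalar-flat K\"ahler surface have a nowhere vanishing holomorphic Killing
field $T$ with moment map $t$. Let $x_1+ix_2$ be a holomorphic coordinate
on the local space of complexified orbits. Then $|T|^2$ times the quotient
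metric has the form $g'=dt^2+e^u(dx_1^2+dx_2^2)$, and
\[
u_{x_1x_1}+u_{x_2x_2}+(e^u)_{tt}=0,\qquad Dg'=2u_t\,dt\otimes g'.
\]
These equations are unaffected by a constant rescaling of $g'$.

In our case $|T|^2$ times the quotient metric is the sum of the squares of
the contractions of $T$ with the three K\"ahler forms. It equals
\[
\tfrac1{16}dt^2+|z_1dz_2-z_2dz_1|^2=\tfrac1{16}(dt^2+R^2g_{S^2}).
\]
So we may take $g'=dt^2+R^2g_{S^2}$. In the coordinates $(t,\xi)$, the
Toda equation is $(R^2)_{tt}+\Delta_{S^2}\log R^2=2$. For the function
\[
H=t^2-R^2
\]
it reads
\begin{equation}\label{toda}
H_{tt}=\Delta_{S^2}\log(t^2-H).
\end{equation}
We regard $H$ as a function of $x=\xi/t\in\Omega$, and we set
$H(0)=\|\kappa\|^2$. Substituting $t=1/\rho$ in \eqref{toda} gives, in
Euclidean notation,
\begin{equation}\label{div}
\dv(A_H\nabla H)=0,\qquad
A_H=I+\frac{H}{1-|x|^2H}\,\big(|x|^2I-xx^{\rm T}\big).
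\end{equation}
The eigenvalues of $A_H$ are $1$ and $(1-|x|^2H)^{-1}=t^2/R^2$. The metric
$\hat g=\rho^4g'$ and its Weyl form are
\begin{equation}\label{hat}
\begin{gathered}
\hat g=|dx|^2-H\,|x\times dx|^2,\\
\hat\omega=\partial_\rho\log(1-\rho^2H)\,d\rho
=-\frac{2H+x\cdot\nabla H}{1-|x|^2H}\;x\cdot dx .
\end{gathered}
\end{equation}
If $H$ is constant, this is the Klein model of curvature $-H$. For
normalized $\kappa$, the metric $g=(1-\rho^2)^{-2}\hat g$ has the form
\eqref{nf}, with
\begin{equation}\label{v}
e^v=1-\rho^2\,\frac{H-1}{1-\rho^2}.
\end{equation}

\begin{proposition}\label{p:H}
For every non-zero $\kappa\in\mf z$, the function $H$ is $G$-invariant and
real analytic on $\Omega$, including the origin, and
\[
t_-^2\le H\le t_+^2 .
\]
Its mean over any sphere in $\Omega$ centered at the origin is
$\|\kappa\|^2$.
\end{proposition}

\begin{proof}
Invariance is clear from the construction. By Lemma~\ref{l:asy}, $H$ is
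continuous at $0$. Thus near $0$ it is a bounded solution of a uniformly
elliptic equation in divergence form on a punctured ball. A point has zero
capacity, so $H$ is a weak solution on the whole ball. The De~Giorgi--Nash
and Schauder estimates \cite{GT} show that it is smooth. As \eqref{div} is
an analytic elliptic equation, $H$ is analytic.

The maximum principle on the compact set $\{R\ge r\}\cup\{0\}\subset\Omega$
gives $t_-^2-r^2\le H\le\max_{R=r}t^2$ there. Letting $r\to0$ gives the
bounds. By \eqref{toda}, the spherical mean of $H$ is an affine function
of $t$. It tends to $\|\kappa\|^2$ as $t\to\infty$, so it is constant.
\end{proof}

By \eqref{hat}, the EW structure is therefore analytic at the origin. We
write $B_r$ for the ball $|x|<r$.

\begin{proposition}\label{p:est}
For $0<r<1$ and $k\ge0$ there is a constant $C$, depending only on $r$ and
$k$, such that
\[
\|H-1\|_{C^k(B_r)}\le C\delta
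\]
for every normalized instanton with $rt_+^2\le1$.
\end{proposition}

\begin{proof}
The ball of radius $r^{3/4}$ lies in $\Omega$. On it we have
$1\le H\le1/r$ and $|x|^2H\le\sqrt r$. So \eqref{div} is uniformly
elliptic there, with constants depending only on $r$. The function $H-1$
is a non-negative solution with value $\delta$ at $0$. Moser's Harnack
inequality gives $H-1\le C\delta$ on a slightly smaller ball.

The De~Giorgi--Nash and Schauder estimates bound all derivatives of $H$,
and hence of $A_H$, in the interior. Applying the Schauder estimates again
to the linear equation $\dv(A_H\nabla(H-1))=0$ gives the claim.
\end{proof}

\section{Convergence of the Einstein--Weyl structures}\label{s:EW}

\subsection{The criterion for convergence}
We prove that the three conditions in Theorem~\ref{t:main} are equivalent.
Under (i) we have $t_+\to1$ and $\delta\to0$, so (ii) follows from
Proposition~\ref{p:est} and \eqref{hat}. Clearly (ii) implies (iii). By
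Lemma~\ref{l:odd} and the remark after \eqref{eps}, the remaining
implication is a consequence of the next proposition.

\begin{proposition}
Condition {\rm(iii)} of Theorem~\ref{t:main} implies $\delta_\nu\to0$.
\end{proposition}

\begin{proof}
By \eqref{osc}, the normalized parameters $\kappa_\nu$ and the numbers
$t_+(\kappa_\nu)$ are bounded. Take any convergent subsequence
$\kappa_\nu\to\kappa$, and put $b=\|\kappa\|\ge1$. We must show that
$b=1$. We have $t_{\kappa_\nu}\to t_\kappa$ locally uniformly on
$V^\times$. By Proposition~\ref{p:est}, $H_\nu$ therefore converges in
$C^\infty$ near $0$ to the function $H$ belonging to $\kappa$.

By \eqref{hat}, the $1$-jet of the Weyl connection at $0$ depends only on
$H(0)$. Comparing with constant $H$, we see that the Ricci tensor of
$D_\nu$ at $0$ is $-2H_\nu(0)|dx|^2$. Its pullback by $\iota_\nu$
converges to $-2|dx|^2$. Hence the differentials $d\iota_\nu(0)$ and their
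inverses are bounded.

The form $F_\nu=d\hat\omega_\nu$ is a constant multiple of the skew part
of the Ricci tensor, which vanishes for the hyperbolic connection. So
$D_\nu^kF_\nu(0)\to0$ for every $k$. The analytic form $d\hat\omega$ of
the limit thus vanishes to infinite order at $0$, and hence near $0$. By
\eqref{hat}, $\partial_\rho\log(1-\rho^2H)$ is then independent of $\xi$,
so $H$ is radial. The mean value property gives $H=b^2$ near $0$. By
analyticity,
\[
t_\kappa=\sqrt{R^2+b^2}\quad\text{on }V^\times .
\]

Suppose that $b>1$. The function $|m|=\sqrt{t/2}$ is $1$-Lipschitz on each
instanton. So there is $s>0$, independent of $\nu$, such that the geodesic
ball of radius $s$ about a point where $t=1$ lies in $\{t<b\}$. The metric
is complete and Ricci-flat, with asymptotic volume ratio $1/|\Gamma|$. By
the Bishop--Gromov inequality, this ball has volume at least
$\pi^2s^4/(2|\Gamma|)$.

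On the other hand, fix $r>0$. For large $\nu$ we have $t_{\kappa_\nu}>b$
on $\{R=r\}$, so $\{t<b\}\subset\{R<r\}$. The volume form of the instanton
is the Euclidean one, so the last set has volume $\pi^2r^2/(8|\Gamma|)$.
For small $r$ this is a contradiction.
\end{proof}

\subsection{The leading term}
Assume $-1\in\Gamma$. If $G$ is trivial, then $\kappa=\tau$ and $v=0$, so
we also assume $G\ne1$. For the moment we allow $\kappa=\tau+\eps$ with
any small $\eps\in\tau^\perp$, whether or not $\kappa\in\ms C$.

By \eqref{tr} and Proposition~\ref{p:tau}(i) we have $t_-=1$, so $H\ge1$.
By the same proposition, \eqref{EH2} and the implicit function theorem,
$H$ is an analytic function of $(x,\eps)$ near
$(\ol\BB\setminus(P\cup\{0\}))\times\{0\}$. It equals $1$ when $\eps=0$
and when $|x|=1$. Since $H\ge1$, its Taylor expansion in $\eps$ has no
linear term. Thus
\begin{equation}\label{tay}
H=1+H_2(x,\eps)+O(\|\eps\|^3)
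\end{equation}
in every $C^k$ on compact subsets of $\ol\BB\setminus(P\cup\{0\})$, where
$H_2$ is a non-negative quadratic form in $\eps$.

\begin{proposition}\label{p:H2}
We have
\[
H_2(x,\eps)=\sum_a\frac{\|\eps_a\|^2}{|P_a|}\sum_{p\in P_a}
\frac{1-|x|^2}{(1-x\cdot p)^2}.
\]
\end{proposition}

\begin{proof}
Inserting \eqref{tay} in \eqref{div} gives $\dv(A_1\nabla H_2)=0$. This is
the Laplace equation of $g_{\rm hyp}$. By the maximum principle,
$H-1=O(\|\eps\|^2)$ uniformly on $B_{1/2}$. So $H_2$ is bounded near $0$
and extends to a non-negative harmonic function on $\BB$. Its spherical
means equal $\|\eps\|^2$, by Proposition~\ref{p:H}.

By the Herglotz theorem for hyperbolic space \cite{St16}, such a function
is the Poisson integral of the weak limit of the measures
$H_2(\rho\xi,\eps)\,d\xi$ as $\rho\to1$. Here $d\xi$ is the area element
of total mass one. In the Klein model the Poisson kernel is
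$(1-|x|^2)/(1-x\cdot p)^2$. As $H_2$ vanishes continuously on
$S^2\setminus P$, the limit measure consists of point masses $q_p(\eps)$
at the points $p\in P$. Each $q_p$ is a non-negative quadratic form, it
depends only on the orbit of $p$, and $\sum_pq_p(\eps)=\|\eps\|^2$.

We claim that, for $p\in P_a$, the form $q_p$ vanishes on
$\bigoplus_{b\ne a}\mf z_b$. Take $\eps$ in this subspace with
$\lambda_i(\eps)>0$ on all legs other than the $a$-th. These $\eps$ form a
non-empty open subset of the subspace, so it suffices to treat them. Take
$\eps'\in\mf z_a$ with $\lambda_i(\eps')>0$ on the $a$-th leg. For small
$s>0$, consider
\[
\kappa=\tau+s\eps+s^3\eps'\in\ms C .
\]
The curves of the $a$-th leg have area $O(s^3)$, so $t_0(p)=1+O(s^3)$.

Let $\chi\ge0$ be a smooth function on $S^2$ which equals $1$ near $p$ and
$0$ near the other points of $P$. For $t_0(p)<t\le2$, put
\[
J(t)=\int_{S^2}\chi(\xi)\,\big(H(\xi/t)-1\big)\,d\xi .
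\]
By \eqref{toda},
\[
J''(t)=\int_{S^2}\Delta_{S^2}\chi\cdot
\log\Big(1-\frac{H-1}{t^2-1}\Big)\,d\xi .
\]
The support of $\Delta_{S^2}\chi$ avoids $P$. There $H-1$ is $O(s^2)$ in
$C^1$ for $1\le t\le2$, and it vanishes at $t=1$. Hence $J''=O(s^2)$
uniformly.

At the right endpoint we have $J(2)=O(s^2)$. At the left endpoint, the
inequality $0\le H-1\le t^2-1$ shows that $J$ is $O(s^3)$. It follows that
\[
J(t)\le Cs^2(t-1)+Cs^3 .
\]
Divide by $s^2$ and let $s\to0$ with $t>1$ fixed. This gives
$\int\chi(\xi)H_2(\xi/t,\eps)\,d\xi\le C(t-1)$. Letting $t\to1$, we obtain
$q_p(\eps)=0$, which proves the claim.

A subspace on which a non-negative quadratic form vanishes lies in its
kernel. So $q_p(\eps)=q_p(\eps_a)$ for all $\eps$ and all $p\in P_a$.
Evaluating $\sum_pq_p$ at $\eps_a$ now gives
$|P_a|\,q_p(\eps_a)=\|\eps_a\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rate}]
Let $\kappa=\tau+\eps\in\ms C$. By Proposition~\ref{p:est},
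\[
\dv\big(A_1\nabla(H-1-H_2)\big)=\dv\big((A_1-A_H)\nabla H\big)
\]
is $O(\delta^2)$ in every $C^k(B_{3/4})$. Also $H-1-H_2=O(\delta^{3/2})$
on $\partial B_{3/4}$. The maximum principle and the Schauder estimates
extend \eqref{tay} across the origin. Both $H-1$ and $H_2$ vanish on
$S^2\setminus P$, so we may divide \eqref{tay} by $1-\rho^2$ at the cost
of one derivative. Now \eqref{exp} follows from \eqref{v} and
Proposition~\ref{p:H2}.

In the same way, \eqref{hat} gives
\[
d\omega=6\sum_a\frac{\delta_a}{|P_a|}\sum_{p\in P_a}
\frac{(x\cdot dx)\wedge(p\cdot dx)}{(1-x\cdot p)^4}+O(\delta^{3/2}).
\]
If $\delta_a>0$, the leading term has a pole along the plane $x\cdot p=1$
for each $p\in P_a$, so it vanishes on no open set. The ratios
$\delta_a/\delta$ range over a subset of a compact simplex. This gives the
two-sided bound.
\end{proof}

\section{Convergence of minitwistor lines}\label{s:lines}

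\subsection{Completion of the proof of the main theorem}
By Proposition~\ref{p:deg}, only the following statement remains.

\begin{proposition}\label{p:lines}
Let $\kappa_\nu\in\ms C$ be normalized parameters with
$\kappa_\nu\to\tau$, and let $x_\nu\in\Omega_\nu$ converge to
$x\in\ol\BB$. Then $C_{\kappa_\nu,x_\nu}\to\Phi_*\tilde C_x$ as
$1$-cycles.
\end{proposition}

\begin{proof}
All the cycles have the same degree. By compactness of the Chow variety,
we may pass to subsequences freely. The cycle $C_{\kappa,0}$ does not
depend on $\kappa$, so we may assume that $x_\nu\neq0$. Let
$m_\nu=m_{\kappa_\nu}(z_\nu)$ represent $x_\nu$. At $z_\nu$ we have
$t=1/|x_\nu|$, and $t^2-R^2\to1$ by Proposition~\ref{p:H}.

If $0<|x|<1$, we may assume that $z_\nu\to z\ne0$. Then $L_{m_\nu}$
converges uniformly to $L_{m_\tau(z)}$, and Proposition~\ref{p:deg}
applies.

If $x=0$, then $|m_\nu|\to\infty$ and $|z_\nu|/|m_\nu|\to1$. By
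homogeneity we may assume that $m_\nu/|m_\nu|\to m(z)$ with $|z|=1$.
Rescaling the homogeneous coordinates in \eqref{L}, we see that
$L_{m_\nu}$ converges uniformly to
$(u_0:u_1)\mapsto(m(u_0z+u_1jz),0)$. The cycle of this map is
$\Phi_*\tilde C_0$.

Finally suppose that $|x|=1$. By \eqref{tr} we may assume that
$m_\nu\to m$ with $m_-=0$. The maps $L_{m_\nu}$ now degenerate, and we
locate their images by extending a ruling of $Q/G$ to the nearby surfaces
(compare the pencils in \cite{Hi21}). For $m'\in M$ and $s\in V^*$, put
\[
\Delta^\pm_{m'}(s)=\det\big(s(m'):U^\mp\to U^\pm\big),
\]
using the bases $e_\gamma\pm e_{-\gamma}$. This is a binary form of degree
$N$ which depends only on $m'_\pm$. The product
$\Delta^+_{m'}(s)\Delta^-_{m'}(s')$ is $K^\CC$-invariant. For
$m'=m(y,y')$ it equals $\prod s(\gamma y)s'(\gamma y')$, where $\gamma$
runs over $\Gamma/\{\pm1\}$. So, as a form in $(s,s')$, it is non-zero at
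every point of $\ms T_\tau$.

Hence $\psi=[\Delta^+]\in\PP(S^NV)$ is a continuous map on a neighborhood
of $\ms T_\tau$ in the total space of the family. On $Q/G$ it sends
$\Phi(y,y')$ to the $G$-orbit of $[y]$, counted with multiplicities.

Since $(m+jm,1)$ represents a point of $\ms T_\tau$ and $(m+jm)_+=m_+$, we
have $\Delta^+_m\ne0$. The form $\Delta^+_{m_\nu}$ is proportional to
$\Delta^+_{m(z_\nu)}$, and $\xi(z_\nu)\to x$. Thus $[\Delta^+_m]$ is the
orbit of $x$. Uniformly for $|u|\le1$, we have
\[
(m_\nu+u\,jm_\nu)_+=(m_\nu)_++u\,j\big((m_\nu)_-\big)\longrightarrow m_+ .
\]
Therefore every limit point of the images of the disk $|u_1|\le|u_0|$ lies
in the fiber of $\psi|_{\ms T_\tau}$ over the orbit of $x$. This fiber is
the irreducible curve $\ell=\Phi(\{x\}\times\PP^1)$. By reality, the
images of the complementary disk accumulate only on the conjugate curve
$\ol\ell\ne\ell$.

The limit cycle is real and supported on $\ell\cup\ol\ell$, so it is a
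multiple of $\ell+\ol\ell$. The same is true of $\Phi_*\tilde C_x$. The
two cycles have the same degree, so they are equal.
\end{proof}

This completes the proof of Theorem~\ref{t:main}. Since the points $x_\nu$
are arbitrary, a diagonal argument extends Proposition~\ref{p:lines} to
the limiting cycles over the slits and over the boundary sphere. In
particular, the closures of the families of minitwistor lines converge in
the Hausdorff topology of the Chow variety.

\subsection{The case of type A$_{\rm odd}$}\label{ss:A}
We finish by recovering the theorem of \cite{H26b} in its own coordinates.
Let $\Gamma=\ZZ_{2n}$, $f_1=\prod\alpha_i$ and $f_2=\prod\beta_i$. By
\eqref{cyc}, the minitwistor space is
\[
f_1f_2=\prod_{i=1}^{2n}(Z-a_iw)\quad\text{in }
\PP(n,n,1,1)\subset\PP^{n+2}.
\]
Call a pair of linear forms in $(u_0,u_1)$ \emph{quaternionic} if it has
the form $(A,B)=(u_0\alpha-u_1\ol\beta,\ u_0\beta+u_1\ol\alpha)$ with
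$\alpha,\beta\in\CC$. The products $AB$ fill a real three-dimensional
space $\ms Q$ of quadratic forms. By \eqref{L}, the minitwistor lines of
the points off the axis are the curves
\begin{equation}\label{fac}
\Big(\prod A_i:\prod B_i:Z:w\Big),\qquad A_iB_i=Z-a_iw,
\end{equation}
where the pairs are quaternionic, $w=u_0u_1$, and $Z\in\ms Q$ is linearly
independent of $w$. This is Hitchin's factorization \cite{Hi79}.

Reparametrization by $\RR_{>0}\times SU(2)$ preserves quaternionic pairs
and is transitive on $\ms Q\setminus\{0\}$. So the condition $w=u_0u_1$
may be dropped. The family \eqref{fac} is therefore unaffected by real
linear changes of $(Z,w)$ and by permutations of the factors $Z-a_iw$.
Multiplying the factors by positive numbers only rescales $f_1$ and $f_2$.

In \cite{H26b} one lets $a_1,\dots,a_n\to0$ and
$a_{n+1},\dots,a_{2n}\to\infty$, and divides each of the last $n$ factors
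by its $a_i$. Put $Z'=\frac12(Z-w)$ and $w'=Z+w$. Then
\[
Z-a_iw=(1+a_i)(Z'-a_i'w'),\qquad a_i'=\frac{a_i-1}{2(a_i+1)}.
\]
After the division, all the positive coefficients tend to $1$. Half of the
$a_i'$ tend to $-\frac12$ and the other half to $\frac12$. In the notation
of Section~\ref{ss:cyc}, this is the limit $\kappa\to\tau$, up to a
translation and a rescaling that tend to the identity. Thus
Proposition~\ref{p:lines} applies, whatever the relative rates at which
the $a_i$ move.

In the limit, \eqref{fac} becomes $f_1=(AA')^n$ and $f_2=(BB')^n$, for
quaternionic pairs with $AB=Z$ and $A'B'=-w$. The coordinates
$(\zeta,\eta)$ on $Q$ used in \cite{H26b} satisfy
\[
\zeta^n=f_1/w^n,\qquad \eta^n=(-1)^nf_2/w^n,\qquad \zeta\eta=Z/w .
\]
So the limiting line lifts to $\zeta=-A/B'$, $\eta=B/A'$. The antipodal
map $(u_0,u_1)\mapsto(-\ol u_1,\ol u_0)$ sends $(A,B)$ to
$(-\ol B,\ol A)$, and hence sends $(\zeta,\eta)$ to $(\ol\eta,\ol\zeta)$.
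The lift is therefore a real $(1,1)$-curve without real points. In the
terminology of \cite{H26b}, the limit is the ordinary family for every
$n$.

\end{document}
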